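\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}{\widetilde}

\title{Comparison of heat-bath, Swendsen--Wang and\\ single-bond dynamics on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ferromagnetic $q$-state Potts model can be sampled by local updates or by cluster algorithms. The known comparisons between the two require bounded degrees or lose a factor that is exponential in the degree. This left open whether a cluster algorithm can be exponentially slow on a graph where the local algorithm is fast. We show that it cannot. On every graph and at every temperature, the Dirichlet form of the Swendsen--Wang dynamics is at least $1/q$ times that of the heat-bath dynamics, and this constant is optimal. Moreover, a sweep of the single-bond dynamics is as efficient as a sweep of the heat-bath dynamics up to a factor $2q$, both for the spectral gap and for entropy factorization.
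\end{abstract}

\section{Introduction}

Ferromagnetic spin systems are a standard testing ground for Markov chain sampling. Let $G=(V,E)$ be a finite graph with $n$ vertices and $m\ge1$ edges. Multiple edges are allowed, loops are not. Fix an integer $q\ge2$ and couplings $J_e>0$, $e\in E$. The \emph{Potts model} is the distribution
\[
 \pi(\sigma)\ \propto\ \exp\Big(\sum_{e=uw\in E}J_e\,\ind\{\sigma_u=\sigma_w\}\Big),\qquad \sigma\in\Z_q^V .
\]
We write $\Delta$ for the maximum degree of $G$ and $d_v=\sum_{e\ni v}J_e$ for the weighted degree of a vertex $v$. In the classical case all couplings equal the inverse temperature $\beta$, so that $\max_v d_v=\beta\Delta$.

The simplest way to sample $\pi$ is the heat-bath (Glauber) dynamics, which changes one spin at a time. The cluster algorithms of Swendsen and Wang \cite{SW87} and Wolff \cite{Wo89} recolor whole clusters and often mix much faster. For $q=2$ the Swendsen--Wang dynamics mixes in polynomial time on every graph \cite{GuJe18}. For $q\ge3$ it can be exponentially slow \cite{GoJe99,GLP20}, but in these examples the heat-bath dynamics is slow as well. This raises a basic question: Is there any graph on which the Swendsen--Wang dynamics is much slower than the heat-bath dynamics?

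For graphs of bounded degree the answer is no. Ullrich \cite{Ul13,Ul14a} proved that the spectral gap of the Swendsen--Wang dynamics is at least a constant times that of the heat-bath dynamics, with a constant that is exponentially small in $(\beta+\log q)\Delta$. Blanca, Gheissari, Park and Zhang \cite{BGPZ26} recently gained an additional factor of order $n$, again for bounded degree, which confirmed a conjecture of Ullrich. Comparisons with block dynamics, and transfers of entropy factorization from spins to edges, were obtained in \cite{BCSV19,BCPSV22,BCCPSV22}, also for bounded degree. The recent transfer in \cite{CGGMSZ26} is used for $\Delta=O(\log n/\log\log n)$. To our knowledge the question was open for general graphs, even if one allows a loss that is polynomial in $n$.

The degree enters for a natural reason. A cluster algorithm imitates the update of a single spin when that vertex forms a cluster by itself, and this may have probability as small as $e^{-d_v}$. If other spins are pinned to different colors, an exponential loss really occurs, see Remark~\ref{rem:pin}. A comparison without it must therefore use the recoloring of the surrounding clusters.

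In this article we answer the question for all graphs and all couplings. We use the approach of Rudolf and Ullrich \cite{RU18}, who ordered hit-and-run, slice sampling and the random walk Metropolis by writing two chains with a common auxiliary variable and comparing the inner kernels; that approach goes back to \cite{Ul14b}. Our auxiliary variable is the state of all edges \emph{not} incident to the updated vertex $v$. Once it is fixed, the rest of the graph collapses to a collection of clusters, each of which interacts only with $v$. What remains is a Potts model on a star with multiple edges. There the Swendsen--Wang dynamics has spectral gap at least $1/q$, however many leaves there are and however strong the couplings are. Hence it is, up to this factor, as good as an exact sample of the whole star, which in turn is at least as good as an update of $v$.

\subsection*{The algorithms}
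The heat-bath dynamics $P$ resamples the spin at a random vertex given all other spins. Its block version $P_A$ resamples the spins in a set $A\subseteq V$. The Swendsen--Wang dynamics $S$ opens each monochromatic edge with a certain probability and gives every resulting cluster a new random color. The Wolff dynamics $W$ recolors only the cluster of one random vertex. Finally, the single-bond dynamics $B$ moves on edge configurations and updates one random edge. It samples the random-cluster model, from which a Potts configuration is obtained by coloring the clusters.

\subsection*{Main results}
Let $\Dir$ denote the Dirichlet form. Theorem~\ref{thm:order} states that, for every function $f$,
\[
 \Dir(P,f)\le q\,\Dir(S,f),\qquad \Dir(P_A,f)\le q^{|A|}\,\Dir(S,f),\qquad \Dir(P,f)\le q(\Delta+1)\,\Dir(W,f).
\]
In particular, $\gap(S)\ge\gap(P)/q$ on every graph and at every temperature, and no dynamics with blocks of bounded size beats $S$ by more than a constant. Theorem~\ref{thm:sweep} compares sweeps instead of steps. It gives
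\[
 m\gap(B)\ \ge\ \frac{n\gap(P)}{2q-1},
\]
together with the analogous statement for entropy. It also shows that the gain of order $n$ from \cite{BGPZ26} persists when the weighted degrees are bounded, and that vertices of large weighted degree cost only a factor linear in their number. Since the constants in Theorem~\ref{thm:order} do not involve the couplings, the comparison extends to cluster algorithms for continuous spins, see Corollary~\ref{cor:ON}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and describes the algorithms. Section~\ref{sec:aux} contains a general comparison lemma, which is applied to the Potts model in Section~\ref{sec:main}. Section~\ref{sec:con} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

For a Markov operator $Q$ that is reversible with respect to a distribution $\mu$, let
\[
 \Dir(Q,f)=\langle (I-Q)f,f\rangle_\mu,\qquad \gap(Q)=\inf_{f}\frac{\Dir(Q,f)}{\Var_\mu f},
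\]
where the infimum is over non-constant $f$.

\subsection{The ordering and its consequences}\label{sec:order}

Suppose that $Q_1,Q_2$ are irreducible and reversible with respect to $\mu$, and that $\Dir(Q_1,f)\le c\,\Dir(Q_2,f)$ for all $f$ and some $c\ge1$. This says that $Q_2$ dominates the lazy chain $(1-\frac1c)I+\frac1cQ_1$ in the covariance ordering, see \cite{Mi01,RU18}. The spectral gap, the conductance and the log-Sobolev constant of $Q_2$ are then at least $1/c$ times those of $Q_1$. The asymptotic variance $\mathbb V(f,Q)$ of the sample averages of any $f$ satisfies
\[
 \mathbb V(f,Q_2)+\Var_\mu f\ \le\ c\,\big(\mathbb V(f,Q_1)+\Var_\mu f\big).
\]

For mixing times it is often better to use the relative entropy $\KL$. We say that $Q$ \emph{contracts entropy at rate $\delta$} if $\KL(\mu'Q\,|\,\mu)\le(1-\delta)\KL(\mu'\,|\,\mu)$ for all distributions $\mu'$. By Pinsker's inequality, the total variation distance to $\mu$ is then at most $1/4$ after $\lceil\delta^{-1}\log(8\log(1/\min\mu))\rceil$ steps, from every starting point.

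\subsection{The algorithms}

Put $p_e=1-e^{-J_e}$. The Edwards--Sokal coupling \cite{ES88} is the distribution
\begin{equation}\label{eq:ES}
 \nu(\sigma,\omega)\ \propto\ \prod_{e=uw\in E}\Big((1-p_e)(1-\omega_e)+p_e\,\omega_e\,\ind\{\sigma_u=\sigma_w\}\Big)
\end{equation}
on $\Z_q^V\times\{0,1\}^E$. An edge with $\omega_e=1$ is \emph{open}, and a \emph{cluster} is a connected component of the graph of open edges. The first marginal of $\nu$ is $\pi$, and the second is the \emph{random-cluster model} $\phi$. We use two facts that can be read off from \eqref{eq:ES}.
\begin{itemize}
 \item Given $\sigma$, the edges are independent. A monochromatic edge $e$ is open with probability $p_e$, and all other edges are closed.
 \item Given $\omega$, the clusters have independent and uniformly distributed colors.
\end{itemize}
From now on $(\sigma,\omega)$ has distribution $\nu$. For $A\subseteq V$, let $E_A$ be the set of edges with at least one endpoint in $A$. We write $\sigma_{-A}$ for the restriction of $\sigma$ to $V\setminus A$, and $\omega_{-A}$ for the restriction of $\omega$ to $E\setminus E_A$. For $A=\{v\}$ we write $E_v$, $\sigma_{-v}$ and $\omega_{-v}$. Similarly, $\omega_{-e}$ is the restriction of $\omega$ to $E\setminus\{e\}$.

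\subsubsection{Heat-bath dynamics}
Let $P_Af=\E[f\,|\,\sigma_{-A}]$ and $P=\frac1n\sum_vP_{\{v\}}$. Then
\[
 \Dir(P_A,f)=\E\Var(f\,|\,\sigma_{-A}).
\]

\subsubsection{Swendsen--Wang and Wolff dynamics}
\begin{algorithm}(Swendsen--Wang)\\
Given $\sigma$, the next state $\sigma'$ is generated as follows.
\begin{enumerate}
 \item Open each monochromatic edge $e$ independently with probability $p_e$, and close all other edges.
 \item Give the clusters independent uniform colors.
\end{enumerate}
\end{algorithm}
Thus $S=TT^*$, where $Tg=\E[g\,|\,\sigma]$ maps $L_2(\phi)$ to $L_2(\pi)$ and $T^*f=\E[f\,|\,\omega]$. The same two steps in the opposite order give the chain $\wt S=T^*T$ on edge configurations. We have $\gap(S)=\gap(\wt S)$ and
\[
 \Dir(S,f)=\E\Var(f\,|\,\omega),\qquad \Dir(\wt S,g)=\E\Var(g\,|\,\sigma).
\]

The Wolff dynamics $W$ replaces the second step by giving a uniform color to the cluster of one uniformly chosen vertex. Hence
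\begin{equation}\label{eq:W}
 \Dir(W,f)=\frac1n\,\E\sum_{C}|C|\,V_C(\omega),\qquad V_C(\omega)=\E\big[\Var(f\,|\,\omega,\sigma_{-C})\,\big|\,\omega\big],
\end{equation}
where the sum is over the clusters of $\omega$. If one insists that the color changes, as in \cite{Wo89}, the Dirichlet form is multiplied by $q/(q-1)$.

\subsubsection{Single-bond dynamics}
\begin{algorithm}(Single-bond dynamics, see \cite{Ul14b})\\
Given $\omega$, the next state $\omega'$ is generated as follows.
\begin{enumerate}
 \item Choose an edge $e$ uniformly at random, and set $\omega'_{-e}=\omega_{-e}$.
 \item Set $\omega'_e=1$ with probability $p_e$ if the endpoints of $e$ lie in the same cluster of $\omega$, and with probability $p_e/q$ otherwise. Else set $\omega'_e=0$.
\end{enumerate}
\end{algorithm}
This is the same as coloring the clusters and resampling $\omega_e$ given the colors. Therefore
\[
 Bg=\frac1m\sum_e\E\big[\,\E[g\,|\,\sigma,\omega_{-e}]\,\big|\,\omega\big],\qquad
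 \Dir(B,g)=\frac1m\sum_e\E\Var(g\,|\,\sigma,\omega_{-e}).
\]
The heat-bath dynamics for $\phi$ has the larger Dirichlet form $\frac1m\sum_e\E\Var(g\,|\,\omega_{-e})$, so our bounds for $B$ apply to it as well.

\section{Comparison through an auxiliary variable}\label{sec:aux}

We treat variance and entropy together. All random variables in this section take finitely many values. Let $\Phi(t)=t^2$ or $\Phi(t)=t\log t$; in the second case all functions are nonnegative. Define
\[
 \cH(F\,|\,Z)=\E\,\Phi(F)-\E\,\Phi\big(\E[F\,|\,Z]\big),
\]
and write $\cH(F)$ if $Z$ is constant. Note that $\cH(F\,|\,Z)$ is a number, namely the average of the conditional variance or of the conditional entropy of $F$. We need three standard properties, see e.g.\ \cite[Chapter~14]{BLM13}.
\begin{enumerate}
 \item[(H1)] If $Z'$ is a function of $Z$, then $\cH(F\,|\,Z')=\cH(F\,|\,Z)+\cH(\E[F\,|\,Z]\,|\,Z')$. In particular, $\cH(F\,|\,Z)\le\cH(F\,|\,Z')$.
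 \item[(H2)] $\cH(F)=\inf_c\E\,D(F,c)$, where $D(t,c)=\Phi(t)-\Phi(c)-\Phi'(c)(t-c)\ge0$. In the case of entropy the infimum is over $c>0$.
 \item[(H3)] If $X$ and $Y$ are conditionally independent given $Z$, then
 \[
  \cH\big(\E[F\,|\,X,Z]\,\big|\,Z\big)\ \le\ \cH\big(\E[F\,|\,X,Y,Z]\,\big|\,Y,Z\big).
 \]
\end{enumerate}
The last property is Jensen's inequality for the average over $Y$, since variance and entropy are convex functionals. The following form of Shearer's inequality is also well known.

\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_k$ be independent and let $F$ be a function of them. There are numbers $\gamma_1,\dots,\gamma_k\ge0$ with sum $\cH(F)$ such that, for every $I\subseteq\{1,\dots,k\}$,
\[
 \cH\big(\E[F\,|\,X_I]\big)\ \le\ \sum_{i\in I}\gamma_i\ \le\ \cH(F\,|\,X_{I^c}).
\]
In particular, $\cH(F)\le\sum_i\cH(F\,|\,(X_j)_{j\ne i})$.
\end{lemma}

\begin{proof}
Write $[i]=\{1,\dots,i\}$ and $F_I=\E[F\,|\,X_I]$, and put $\gamma_i=\cH(F_{[i]}\,|\,X_{[i-1]})$. By (H1) these numbers sum to $\cH(F)$, and
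\[
 \cH(F_I)=\sum_{i\in I}\cH\big(F_{I\cap[i]}\,\big|\,X_{I\cap[i-1]}\big).
\]
By (H3) with $X=X_i$, $Y=X_{[i-1]\setminus I}$ and $Z=X_{I\cap[i-1]}$, the $i$th term is at most $\gamma_i$. This is the first inequality. The second follows from the first one for $I^c$, because $\cH(F\,|\,X_{I^c})=\cH(F)-\cH(F_{I^c})$.
\end{proof}

Now consider a pair $(X,Y)$ and two Markov chains for the distribution of $X$. The first keeps a part $X'$ of $X$ and resamples the rest. The second samples $Y$ given $X$, and then a new $X$ given $Y$. We compare them by means of an auxiliary variable $Y'$ which both chains can leave unchanged.

\begin{lemma}\label{lem:main}
Let $X'$ be a function of $X$ and let $Y'$ be a function of $Y$. Assume that
\begin{enumerate}
 \item $X$ and $Y'$ are conditionally independent given $X'$;
 \item there is $\kappa\ge1$ such that $\cH(g\,|\,Y')\le\kappa\,\cH(g\,|\,X,Y')$ for all $g=g(Y)$.
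\end{enumerate}
Then, for all $g=g(Y)$,
\begin{equation}\label{eq:mainA}
 \cH\big(\E[g\,|\,X]\,\big|\,X'\big)\ \le\ (\kappa-1)\,\cH(g\,|\,X,Y').
\end{equation}
If $\Phi(t)=t^2$, then we also have, for all $f=f(X)$,
\begin{equation}\label{eq:mainB}
 \cH(f\,|\,X')\ \le\ \kappa\,\cH(f\,|\,Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar g=\E[g\,|\,X,Y']$. We apply (H3), which is allowed by the first assumption, and then (H1) twice. This gives
\[
 \cH\big(\E[g\,|\,X]\,\big|\,X'\big)\le\cH(\bar g\,|\,X',Y')\le\cH(\bar g\,|\,Y')=\cH(g\,|\,Y')-\cH(g\,|\,X,Y'),
\]
and \eqref{eq:mainA} follows from the second assumption.

Now let $\Phi(t)=t^2$ and write $\norm{\cdot}$ for the $L_2$-norm. Put $f_0=f-\E[f\,|\,Y']$ and $g=\E[f_0\,|\,Y]$. Since $\E[g\,|\,Y']=0$, the second assumption says that $\norm{\bar g}^2\le(1-1/\kappa)\norm g^2$. Moreover, $f_0$ is a function of $(X,Y')$, so that
\[
 \norm g^2=\E[f_0\,g]=\E[f_0\,\bar g]\le\sqrt{1-1/\kappa}\ \norm{f_0}\,\norm g .
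\]
We obtain
\[
 \cH(f\,|\,Y)=\norm{f_0}^2-\norm g^2\ \ge\ \frac{\norm{f_0}^2}{\kappa}=\frac{\cH(f\,|\,Y')}{\kappa}.
\]
Finally, $\cH(f\,|\,Y')\ge\cH(f\,|\,X',Y')=\cH(f\,|\,X')$ by (H1) and the first assumption.
\end{proof}

\begin{remark}
In the language of \cite{RU18}, both chains have the form $R\wt QR^*$, where $R^*$ lifts a function of $X$ to a function of $(X,Y')$ and $\wt Q$ acts separately for each value $a$ of $Y'$. The lemma of \cite{RU18} requires that one inner kernel absorbs the other. This fails for our two chains, but each of them is absorbed by the exact sampler of $X$ given $Y'=a$. The second assumption states that the inner kernel of the second chain is within a factor $\kappa$ of that sampler.
\end{remark}

\section{Main results}\label{sec:main}

The following two theorems hold for every graph $G$, all couplings $J_e>0$ and every integer $q\ge2$.

\begin{theorem}\label{thm:order}
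For every $f\colon\Z_q^V\to\mathbb R$ and every nonempty $A\subseteq V$,
\begin{equation}\label{eq:block}
 \Dir(P_A,f)\ \le\ q^{|A|}\,\Dir(S,f).
\end{equation}
In particular, $\Dir(P,f)\le q\,\Dir(S,f)$, and here $q$ cannot be replaced by a smaller constant. Moreover,
\begin{equation}\label{eq:wolff}
 \Dir(P,f)\ \le\ q(\Delta+1)\,\Dir(W,f).
\end{equation}
\end{theorem}

For the second theorem, let $\tau_\Phi$ be the smallest constant such that
\begin{equation}\label{eq:AT}
 \cH(f)\ \le\ \tau_\Phi\sum_{v\in V}\cH(f\,|\,\sigma_{-v})\qquad\text{for all }f=f(\sigma).
\end{equation}
Functions of one spin show that $\tau_\Phi\ge1$. In the case of the variance we write $\tau$, so that $\tau=1/(n\gap(P))$ is the relaxation time of $P$ measured in sweeps. In the case of entropy we write $\tau_{\rm Ent}$, which is known as the constant of approximate tensorization.

\begin{theorem}\label{thm:sweep}\leavevmode
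\begin{enumerate}
 \item[(a)] For both choices of $\Phi$ and all $g=g(\omega)$,
 \[
  \cH(g)\ \le\ \big(1+2(q-1)\tau_\Phi\big)\sum_{e\in E}\cH(g\,|\,\sigma,\omega_{-e})\ \le\ \big(1+2(q-1)\tau_\Phi\big)\sum_{e\in E}\cH(g\,|\,\omega_{-e}).
 \]
 Consequently, $1/\gap(B)\le m\,(1+2(q-1)\tau)$, and $B$ contracts entropy at rate $[m\,(1+2(q-1)\tau_{\rm Ent})]^{-1}$.
 \item[(b)] For every $K\ge0$, with $n_K=|\{v\colon d_v>K\}|$,
 \[
  \frac1{\gap(S)}\ \le\ 1+\big(2(e^K-1)+(q-1)\,n_K\big)\,\tau .
 \]
 Moreover, $\wt S$ contracts entropy at rate $[1+(q-1)\,n\,\tau_{\rm Ent}]^{-1}$.
\end{enumerate}
\end{theorem}

The test function $\omega_e$ shows that $\gap(B)\le1/m$. Hence (a) determines the order of $\gap(B)$ whenever $\tau$ is bounded. For bounded degrees and couplings, the first inequality in (b) is the theorem of \cite{BGPZ26}, and we claim no novelty for that case.

Both theorems rest on the next lemma, which verifies the second assumption of Lemma~\ref{lem:main}. It uses two known ideas. One is the product structure of the Potts model on a tree, which underlies the fast mixing of $S$ on trees \cite{CF99,Ul14a}. The other is the representation of a channel with a Doeblin minorization as a degraded erasure channel, see \cite{PW17}.

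Given $A\subseteq V$, consider the clusters of $\omega_{-A}$ in $V\setminus A$. We call such a cluster \emph{near} if an edge of $G$ joins it to $A$, and \emph{far} otherwise. Let $\rho_A$ be the restriction of $\sigma$ to the union of the far clusters.

\begin{lemma}\label{lem:star}
Let $A\subseteq V$ be nonempty. Let either $Y=\omega$ and $Y'=\omega_{-A}$, or $Y=(\omega,\rho_A)$ and $Y'=(\omega_{-A},\rho_A)$. Then the assumptions of Lemma~\ref{lem:main} hold, for both choices of $\Phi$, with $X=\sigma$, $X'=\sigma_{-A}$ and $\kappa=q^{|A|}$.
\end{lemma}

\begin{proof}
The conditional distribution of $\omega_{-A}$ given $\sigma$ depends only on $\sigma_{-A}$, and $\rho_A$ is a function of $(\sigma_{-A},\omega_{-A})$. This gives the first assumption.

For the second one we fix the value of $\omega_{-A}$. Until the end of the proof, probabilities and the functional $\cH$ refer to the corresponding conditional distribution. By \eqref{eq:ES}, the colors of the far clusters are independent of all remaining variables. We may therefore fix them and discard these clusters, for either choice of $Y$. It suffices to prove
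\begin{equation}\label{eq:goal}
 \cH(g)\le q^{|A|}\,\cH(g\,|\,\sigma)
\end{equation}
for every function $g$ of the edges in $E_A$.

Let $M$ be the event that $\sigma$ is constant on $A$; it is the sure event if $|A|=1$. Write $\cH^M$ for the functional $\cH$ conditional on $M$. We first show that
\begin{equation}\label{eq:onM}
 \cH^M(g\,|\,\sigma)\ \ge\ \frac1q\,\cH^M(g).
\end{equation}
Let $C_1,\dots,C_k$ be the near clusters. Let $\zeta_i$ be the state of all edges between $A$ and $C_i$, and let $\zeta_0$ be the state of the edges inside $A$. On $M$, the spin configuration is described bijectively by the common color $c$ of $A$ and the differences
\[
 \eta_i=(\text{color of }C_i)-c\ \in\Z_q,\qquad i=1,\dots,k .
\]
In these coordinates the weight \eqref{eq:ES} is a product of one factor depending on $\zeta_0$ and, for each $i\ge1$, one factor depending on $(\zeta_i,\eta_i)$. Thus, given $M$, the variables
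\[
 c,\quad \zeta_0,\quad (\zeta_1,\eta_1),\quad\dots,\quad(\zeta_k,\eta_k)
\]
are independent. Given $\zeta_i$, we have $\eta_i=0$ if $\zeta_i$ contains an open edge, and $\eta_i$ is uniform otherwise. Hence we can realize this distribution with uniform variables $U_1,\dots,U_k\in\Z_q$, independent of each other and of $(c,\zeta)$, by setting
\[
 \eta_i=\begin{cases}U_i&\text{if all edges in $\zeta_i$ are closed},\\ 0&\text{otherwise.}\end{cases}
\]
Let $I=\{0\}\cup\{i\ge1\colon U_i=0\}$. If $U_i=0$, then $\eta_i=0$ whatever the value of $\zeta_i$ is. So $\sigma$ is a function of $(c,U,\zeta_{I^c})$. The pair $(c,U)$ is independent of $\zeta$, and each index belongs to $I$ with probability at least $1/q$. Let $\gamma_0,\dots,\gamma_k$ be the numbers from Lemma~\ref{lem:product} for $g$ and $\zeta_0,\dots,\zeta_k$. By (H1) and that lemma,
\[
 \cH^M(g\,|\,\sigma)\ \ge\ \cH^M(g\,|\,c,U,\zeta_{I^c})\ \ge\ \E\sum_{i\in I}\gamma_i\ \ge\ \frac1q\,\cH^M(g),
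\]
which is \eqref{eq:onM}.

It remains to remove the conditioning on $M$. Since $M$ is determined by $\sigma$, we have $\cH(g\,|\,\sigma)\ge\Pr(M)\,\cH^M(g\,|\,\sigma)$. At most $|A|$ clusters of $\omega$ meet $A$, so that $\Pr(M\,|\,\omega)\ge q^{1-|A|}$ for every $\omega$. As $g$ is a function of $\omega$ and $D\ge0$, property (H2) yields
\[
 \Pr(M)\,\cH^M(g)=\inf_{t}\E\big[\ind_M\,D(g,t)\big]=\inf_t\E\big[\Pr(M\,|\,\omega)\,D(g,t)\big]\ \ge\ q^{1-|A|}\,\cH(g).
\]
Together with \eqref{eq:onM} this proves \eqref{eq:goal}.
\end{proof}

\subsection{Swendsen--Wang vs.\ heat-bath dynamics}

Let $\Phi(t)=t^2$. By Lemma~\ref{lem:star} with $Y=\omega$, and by \eqref{eq:mainB},
\[
 \Dir(P_A,f)=\cH(f\,|\,\sigma_{-A})\le q^{|A|}\,\cH(f\,|\,\omega)=q^{|A|}\,\Dir(S,f).
\]
This is \eqref{eq:block}. Averaging over $A=\{v\}$ gives $\Dir(P,f)\le q\,\Dir(S,f)$.

To see that the constant is optimal, let $G$ be a single edge $uw$ with coupling $J$, and let $f=\ind\{\sigma_u\ne\sigma_w\}$. Put $x=\E f$. Since $f$ is independent of each single spin, $\Dir(P,f)=x(1-x)$. The edge is closed with probability $xq/(q-1)$, and in that case $\Var(f\,|\,\omega)=(q-1)/q^2$. Hence $\Dir(S,f)=x/q$. The ratio of the two forms is $q(1-x)$, which tends to $q$ as $J\to\infty$.

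\begin{remark}
Let $Q_A$ be any kernel that is reversible with respect to $\pi$ and changes only spins in $A$. Then $Q_AP_A=P_AQ_A=P_A$, and so $\Dir(Q_A,f)\le2\,\Dir(P_A,f)$. Thus $\Dir(Q,f)\le2q^k\,\Dir(S,f)$ for every mixture $Q$ of such kernels with $|A|\le k$. An exponential dependence on $|A|$ in \eqref{eq:block} cannot be avoided. Indeed, $P_V$ has spectral gap one, whereas $\gap(S)$ can be exponentially small in $n$ on the complete graph \cite{GLP20}.
\end{remark}

\subsection{Wolff vs.\ heat-bath dynamics}

Again let $\Phi(t)=t^2$. We apply \eqref{eq:mainB} with $A=\{v\}$ and the second choice of $Y$ in Lemma~\ref{lem:star}. This gives
\[
 \cH(f\,|\,\sigma_{-v})\le q\,\cH(f\,|\,\omega,\rho_{\{v\}}).
\]
Let $N[v]$ consist of $v$ and its neighbors. The far clusters are exactly the clusters of $\omega$ that do not meet $N[v]$. Given $\omega$ and their colors, the other clusters have independent colors. So Lemma~\ref{lem:product} implies
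\[
 \cH(f\,|\,\sigma_{-v})\ \le\ q\,\E\sum_{C\colon C\cap N[v]\ne\emptyset}V_C(\omega).
\]
A cluster $C$ meets $N[v]$ for at most $(\Delta+1)|C|$ vertices $v$. Summing over $v$ and comparing with \eqref{eq:W} we obtain \eqref{eq:wolff}. This completes the proof of Theorem~\ref{thm:order}.\qed

\subsection{Single-bond vs.\ heat-bath dynamics}

Now $\Phi$ may be either function. Fix $g=g(\omega)$ and let $h=\E[g\,|\,\sigma]$. As in \cite{BCPSV22}, we split $\cH(g)$ into an edge part and a spin part. By (H1) and \eqref{eq:AT},
\begin{equation}\label{eq:split}
 \cH(g)=\cH(g\,|\,\sigma)+\cH(h)\ \le\ \cH(g\,|\,\sigma)+\tau_\Phi\sum_{v}\cH(h\,|\,\sigma_{-v}).
\end{equation}
Lemma~\ref{lem:star} and \eqref{eq:mainA} give, for every vertex $v$,
\begin{equation}\label{eq:starv}
 \cH(h\,|\,\sigma_{-v})\ \le\ (q-1)\,\cH(g\,|\,\sigma,\omega_{-v}).
\end{equation}
The edges are independent given $\sigma$. Therefore Lemma~\ref{lem:product} yields
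\[
 \cH(g\,|\,\sigma)\le\sum_{e\in E}\cH(g\,|\,\sigma,\omega_{-e}),\qquad
 \cH(g\,|\,\sigma,\omega_{-v})\le\sum_{e\in E_v}\cH(g\,|\,\sigma,\omega_{-e}).
\]
Every edge lies in exactly two of the sets $E_v$. Inserting these bounds into \eqref{eq:split} proves the first inequality of Theorem~\ref{thm:sweep}(a), and the second follows from (H1).

For the variance, the sum $\sum_e\cH(g\,|\,\sigma,\omega_{-e})$ equals $m\,\Dir(B,g)$, which gives the bound on $\gap(B)$. For entropy, let $g$ be the density of a distribution $\mu'$ with respect to $\phi$. Then $\KL(\mu'\,|\,\phi)=\cH(g)$ and $\KL(\mu'B\,|\,\phi)=\cH(Bg)$. By convexity and (H1),
\[
 \cH(Bg)\le\frac1m\sum_e\cH\big(\E[g\,|\,\sigma,\omega_{-e}]\big)=\cH(g)-\frac1m\sum_e\cH(g\,|\,\sigma,\omega_{-e}).
\]
This proves the stated rate of contraction.

\subsection{Swendsen--Wang vs.\ a sweep of the heat-bath dynamics}

By \eqref{eq:starv} and (H1), every vertex satisfies
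\begin{equation}\label{eq:hub}
 \cH(h\,|\,\sigma_{-v})\le(q-1)\,\cH(g\,|\,\sigma).
\end{equation}
Hence \eqref{eq:split} gives $\cH(g)\le(1+(q-1)n\tau_\Phi)\,\cH(g\,|\,\sigma)$. Since $\cH(\wt Sg)\le\cH(h)=\cH(g)-\cH(g\,|\,\sigma)$, the statement on entropy in Theorem~\ref{thm:sweep}(b) follows.

Now let $\Phi(t)=t^2$. For vertices of small weighted degree we replace \eqref{eq:hub} by a bound that uses the event that $v$ is isolated, as in \cite{Ul13,BCSV19}. Let $O_v$ be the event that all edges in $E_v$ are closed, and put
\[
 g_v=\E[g\,|\,\sigma,\omega_{E_v}],\qquad h_v=\E[g\,|\,\sigma,O_v],\qquad\theta=\Pr(O_v\,|\,\sigma)\ge e^{-d_v}.
\]
The function $h_v$ depends only on $\sigma_{-v}$, so that $\cH(h\,|\,\sigma_{-v})\le\E(h-h_v)^2$. Given $\sigma$, the variable $g_v$ has mean $h$ and equals $h_v$ on $O_v$. Its conditional covariance with $\ind_{O_v}$ is therefore $\theta(h_v-h)$, and the Cauchy--Schwarz inequality gives
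\[
 (h-h_v)^2\le\frac{1-\theta}{\theta}\,\Var(g_v\,|\,\sigma)\le(e^{d_v}-1)\Var(g_v\,|\,\sigma).
\]
We apply the first inequality of Lemma~\ref{lem:product}, conditionally on $\sigma$, to the sets $E_v$. They cover every edge twice, and so $\sum_v\Var(g_v\,|\,\sigma)\le2\Var(g\,|\,\sigma)$. Thus
\[
 \sum_{v\colon d_v\le K}\cH(h\,|\,\sigma_{-v})\ \le\ 2(e^K-1)\,\cH(g\,|\,\sigma).
\]
For the remaining $n_K$ vertices we use \eqref{eq:hub}. Then \eqref{eq:split} becomes
\[
 \Var g\ \le\ \Big(1+\big(2(e^K-1)+(q-1)n_K\big)\tau\Big)\,\Dir(\wt S,g).
\]
As $\gap(S)=\gap(\wt S)$, the proof of Theorem~\ref{thm:sweep} is complete.\qed

\begin{example}
Let $G$ be simple, and view $J$ as a symmetric matrix with spectral norm $\norm J$. Changing $\sigma_u$ changes the conditional distribution of $\sigma_v$ by at most $\tanh(J_{uv}/2)\le J_{uv}/2$ in total variation. Wu \cite{Wu06} proved that $\tau\le1/(1-r)$ if the matrix of these influences has spectral radius $r<1$. Hence $\tau\le1/(1-\norm J/2)$ whenever $\norm J<2$, a condition that allows arbitrarily large weighted degrees.

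For instance, take the complete bipartite graph with parts of sizes $k\le n-k$ and $\beta=(k(n-k))^{-1/2}$. Then $\norm J=1$ and $\tau\le2$. Theorem~\ref{thm:sweep}, with $K=1$, gives
\[
 \frac1{\gap(B)}\le(4q-3)\,m,\qquad\frac1{\gap(S)}\le8+2(q-1)k .
\]
Here $\beta\Delta=\sqrt{(n-k)/k}$, so a comparison with a factor $e^{\beta\Delta}$ would be exponentially weaker for small $k$.
\end{example}

\begin{remark}\label{rem:pin}
Both theorems remain true if some vertices are pinned to one and the same color, say $0$. This covers monochromatic boundary conditions and external fields that favor one color. To see this, merge the pinned vertices into one vertex $o$, and identify a function $f$ of the pinned model with $\sigma\mapsto f(\sigma-\sigma_o)$. The forms $\cH(f\,|\,\sigma_{-A})$ with $o\notin A$ and $\cH(f\,|\,\omega)$ are unchanged. The function $h$ above is invariant under shifting all colors, so \eqref{eq:AT} is only needed for the pinned model. For \eqref{eq:wolff}, $\Delta$ is the maximum degree of the merged graph and $W$ is run on that graph.

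With two different pinned colors the theorems fail. Let $q=2$, and join a single free vertex with coupling $J$ to two vertices pinned to $0$ and $1$. Then $\gap(P)=1$. The Swendsen--Wang dynamics changes the free spin with probability $e^{-J}/2$, so that $\gap(S)=e^{-J}$.
\end{remark}

\subsection{Embedded Swendsen--Wang vs.\ Metropolis}

Consider the $O(N)$ model on $G$. Its spins $s_v$ lie on the unit sphere of $\mathbb R^N$, and its density with respect to the uniform distribution is proportional to $\exp(\sum_{e=uw}J_e\langle s_u,s_w\rangle)$. In the embedding of Wolff \cite{Wo89} one draws a uniform unit vector $r$ and keeps the components of all spins orthogonal to $r$. The signs of $\langle s_v,r\rangle$ then form a Potts model with $q=2$ and couplings $2J_e|\langle s_u,r\rangle\langle s_w,r\rangle|$. Let $S^{\rm emb}$ be the chain that performs one Swendsen--Wang step on these signs. Let $P^{\rm Met}$ be the Metropolis chain that draws $r$ and a uniform vertex $v$, and proposes to replace $s_v$ by $s_v-2\langle s_v,r\rangle r$. For $N=2$ this proposal is uniform on the circle.

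\begin{corollary}\label{cor:ON}
For every graph, all couplings, every $N$ and all square integrable $f$, we have $\Dir(P^{\rm Met},f)\le4\,\Dir(S^{\rm emb},f)$.
\end{corollary}

\begin{proof}
Let $a$ consist of $r$ and the orthogonal components of the spins. Both chains first generate $a$ and then move the signs by a kernel, $P^{\rm Met}_a$ or $S_a$, that is reversible with respect to their conditional distribution. Each Dirichlet form is therefore the average over $a$ of the inner Dirichlet forms. Let $P_a$ be the heat-bath dynamics for the signs. Since $\min\{1,x\}\le2x/(1+x)$, Theorem~\ref{thm:order} gives
\[
 \Dir(P^{\rm Met}_a,f)\le2\,\Dir(P_a,f)\le4\,\Dir(S_a,f)
\]
for almost every $a$. It remains to integrate.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We have compared local and cluster algorithms for the Potts model by conditioning on the edges away from the updated vertices. For the Swendsen--Wang and the single-bond dynamics, the resulting constants depend neither on the graph nor on the temperature. In particular, both chains have a polynomial relaxation time whenever the heat-bath dynamics has one. Three questions remain.

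First, a Swendsen--Wang step costs about as much as a sweep of the heat-bath dynamics. It is therefore natural to ask whether $\gap(S)\ge c_q\,n\gap(P)$ on every graph. We have not proved this. Theorem~\ref{thm:sweep} gives the corresponding bound for the single-bond dynamics in general, but for $S$ it gives it only if all but a bounded number of vertices have bounded weighted degree. The loss occurs in \eqref{eq:hub}, where the same recoloring of large clusters may be charged once for every vertex.

Second, we do not know whether the factor $\Delta+1$ in the comparison with the Wolff dynamics is necessary.

Finally, our statements on total variation mixing pass through the spectral gap or through approximate tensorization of entropy. It would be interesting to know whether the mixing time of $S$ is always at most a constant, depending only on $q$, times the mixing time of $P$.

\end{document}
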